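\documentclass[pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Active particles in slit geometry: exact solution of the splitting probability problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary state of an active particle between two walls is equivalent to a splitting probability, but the equivalence by itself solves neither problem. We solve both, for every wall separation and dimension, for run-and-tumble, active Brownian, and active Ornstein-Uhlenbeck particles. One formula covers the three models. It gives the amplitudes of all boundary-layer modes as a ratio of two explicit series that converge at any separation. It follows that the force on a wall is a completely monotone function of the separation. The derivative of the force fixes the adsorbed fraction of run-and-tumble particles and, for the other two models, the amplitude of the $x^{-5/6}$ singularity at the walls.
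\end{abstract}

\maketitle

\section{Introduction}

Borges remarked that two facing mirrors are enough to build a labyrinth. Something similar happens to an active particle. One wall creates a boundary layer, which can be calculated by the Wiener-Hopf method. With a second wall, each layer acts as a source for the other, and the reflections never end.

Frydel \cite{Frydel24} showed that run-and-tumble particles (RTP) in a slit can be replaced by a jump process, and that their stationary distribution is the derivative of its splitting probability. The resulting integral equation was solved in dimension $d=1$. For $d=2,3$ it was treated by expansions and numerically. The correspondence is a case of Siegmund duality \cite{Siegmund}, and it is now known to hold also for active Brownian particles (ABP) and active Ornstein-Uhlenbeck particles (AOUP) \cite{GT,Baouche,Frydel26}. It relates two functions, however, without determining either.

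In this article we determine them. We extend the jump process to all three models, show that it leads to a single problem of electrostatic type, and solve that problem by summing the reflections. We then derive exact relations for the force, the wall singularities, and the dissipated heat.

The closest earlier results are as follows. Splitting probabilities of general jump processes are known for wide intervals \cite{Klinger}. For ABP in a slit \cite{Lee}, the stationary state has been expanded in separable modes, with coefficients generated by repeated projections whose convergence must be examined case by case \cite{Wagner,WagnerBeals}. With thermal noise, the limits of weak and strong activity are treated in \cite{Baouche}. Recently, Tzella {\it et al.} \cite{Tzella} found a similarity solution for ABP near a wall, with exponent $-5/6$ and an amplitude fitted to numerical data. One-wall problems have been solved for RTP, in the language of radiative transfer \cite{Chandra,Flatland}, and for diffusing velocities \cite{Marshall,HDL,Klaus,HK,Pirey}.

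Our tools also have precedents. Sampling RTP at tumbles appears already in \cite{Elgeti}. The RTP equation for $d=3$ also describes isotropic scattering in a slab, which Mullikin reduced to rapidly convergent Fredholm equations \cite{Mullikin}. Our Eq.~(\ref{eq:c}) is of that type, and for RTP we claim no novelty for this step. Observing a diffusing velocity at its zeros, and the form of the resulting Wiener-Hopf factors, go back to Rogers \cite{Rogers}; see also \cite{Kwasnicki}. Reflection series for L\'evy processes in an interval are discussed in \cite{KKP}, and ratios of Fredholm determinants are familiar from inverse scattering \cite{Dyson}. To our knowledge, the explicit finite-slit solution for ABP and AOUP, the closed formula common to the three models, the complete monotonicity of the force, and the amplitude of the wall singularity are new.

\section{The model}

We measure time in units of the persistence time $\tau$ and velocity in units of the swimming speed $v_0$ (for AOUP, the standard deviation of one component). The mobility is one. The walls are at $x=0$ and $x=\lambda=L/\tau v_0$. The position $X$ obeys $\dot X=v$, except that a particle stays at a wall as long as $v$ points into it. There is no thermal noise.

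The normal velocity $v$ is a Markov process with stationary distribution $p_v$ and generator
\be
\cL f=\langle f\rangle-f \quad \text{(RTP)},
\qquad
\cL f=\frac{(\sigma p_v f')'}{p_v} \quad \text{(ABP, AOUP)},
\ee
where $\langle\dots\rangle$ is the average over $p_v$. For RTP and ABP in $d\geq2$, $p_v\propto(1-v^2)^{(d-3)/2}$. For RTP in $d=1$, $v=\pm1$. For AOUP, $p_v$ is the standard Gaussian. Finally, $\sigma=(1-v^2)/(d-1)$ for ABP and $\sigma=1$ for AOUP. We call ABP and AOUP the diffusive models.

In all cases the velocity process is reversible, is symmetric under $v\to-v$, and satisfies $\cL v=-v$. We write $D=\langle v^2\rangle$, which is $1/d$ for RTP and ABP and $1$ for AOUP. The stationary force on one wall is
\be
F=\E\big[\,|v|\,;\,X=0\,\big].
\ee

\section{A jump process for the three models}

Let $\pi(x,v)$ be the probability that a free particle starting at $(x,v)$ reaches $\lambda$ before $0$.

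Each model has a renewal event, at which the velocity forgets its past. For RTP it is a tumble, and for the diffusive models it is a visit to $v=0$. Let $\pi_*(x)$ be the splitting probability starting from a renewal, extended by $0$ for $x\leq0$ and by $1$ for $x\geq\lambda$. Shifting a trajectory to the right can only favor the exit at $\lambda$, so $\pi_*$ is non-decreasing. Hence $P=d\pi_*$ is a probability distribution on $[0,\lambda]$.

For $v>0$, let $J_v$ be the distance traveled until the first renewal, and put $J_{-v}=-J_v$. Its distribution, given in the next section, is continuous. The motion before a renewal is monotonic, so the end point of the jump tells us whether a wall was crossed. By the strong Markov property,
\be
\pi(x,v)=\E\,\pi_*(x+J_v), \qquad 0<x<\lambda.
\label{eq:jump}
\ee

We next recall the duality \cite{Siegmund,GT}. Fix a stationary history of velocities, and follow the free trajectory that is at $x$ at time zero backward until it first touches a wall. Confined trajectories driven by the same velocity never cross. Therefore $X\leq x$ at time zero if that wall is $\lambda$, and $X\geq x$ if it is $0$. By reversibility and symmetry, the backward trajectory is that of a particle starting at $(x,-v)$. Since Eq.~(\ref{eq:jump}) is continuous in $x$,
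\be
\text{Prob}(X\leq x\,|\,v)=\pi(x,-v)=\E\,\pi_*(x-J_v).
\label{eq:dual}
\ee
A stationary configuration is thus generated in one step. We draw $v$ from $p_v$ and, independently, a point from $P$. We add the jump $J_v$, and return the particle to the wall if it has crossed one. For RTP, $\pi_*=\langle\pi\rangle$, so that $P$ is the stationary marginal distribution, as in \cite{Frydel24}. For the diffusive models, $P$ is the distribution of positions conditioned on $v=0$.

To obtain an equation for $P$, note that $0=\frac{d}{dt}\E f(X)=\E[vf'(X)]$ whenever $f'$ vanishes near the walls. Free particles therefore carry no current, and $\E[v;X\leq x]=-F$ for $0<x<\lambda$. By Eq.~(\ref{eq:dual}) this reads
$$
F=\int_{v>0}dv\,v\,p_v\,\E\big[\pi_*(x+J_v)-\pi_*(x-J_v)\big].
$$
The bracket is the weight that $P$ gives to the points within distance $J_v$ of $x$. Consequently,
\be
\int P(dy)\,W(x-y)=F,
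\qquad
W(y)=\int_{v>0}dv\,v\,p_v\,\text{Prob}(J_v>|y|).
\label{eq:W}
\ee
Because $W$ is continuous, the equation holds on the closed interval $[0,\lambda]$.

\section{Analysis of the kernel $W$}

For RTP, $\text{Prob}(J_v>y)=e^{-y/v}$, and for $y\neq0$ the function $W''$ is the jump distribution $G$ of \cite{Frydel24}.

For the diffusive models we use the distance as a clock. Then $J_v$ is the lifetime of a diffusion on $v>0$ with generator $v^{-1}\cL$, killed at $v=0$. This is an ordinary Sturm-Liouville problem with the positive weight $vp_v$,
$$
-\cL\chi_j=r_j\,v\chi_j,\qquad \chi_j(0)=0,\qquad \int_{v>0}dv\,vp_v\chi_j^2=1,
$$
with a discrete spectrum $0<r_1<r_2<\dots$. It gives
\be
\text{Prob}(J_v>y)=\sum_j\gamma_j\chi_j(v)e^{-r_jy},
\qquad
W(y)=\sum_j\gamma_j^2e^{-r_j|y|}.
\label{eq:SL}
\ee
Here $\gamma_j=\int_{v>0}dv\,vp_v\chi_j=\sigma_0p_0\chi_j'(0)/r_j\neq0$, and $\sigma_0$, $p_0$ are the values of $\sigma$, $p_v$ at $v=0$.

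In every model $\cL v=-v$ implies $\E J_v=v$, so that $\int_{-\infty}^\infty dy\,W=D$. The Fourier transform of $W$ is therefore $D\Phi(k)$, with
\be
\Phi(k)=\int M(dr)\frac{r^2}{r^2+k^2}
=\frac1D
\begin{cases}
\big\langle v^2/(1+k^2v^2)\big\rangle, & \text{RTP},\\[2pt]
\sum_j2r_j\gamma_j^2/(r_j^2+k^2), & \text{ABP, AOUP}.
\end{cases}
\label{eq:Phi}
\ee
$M$ is a probability distribution on $[r_1,\infty)$, where $r_1=1$ for RTP.

\subsection{a minimum principle}

Let $\mu=P+\Delta$ be any signed measure of unit mass on $[0,\lambda]$. Since $\Delta$ has zero mass, Eq.~(\ref{eq:W}) gives
\be
\iint\mu(dx)\mu(dy)\,W(x-y)=F+\frac{D}{2\pi}\int dk\,\Phi(k)\,|\tilde\Delta(k)|^2.
\label{eq:min}
\ee
As $\Phi>0$, the distribution $P$ is the unique minimizer of the left-hand side, and the minimum is the force. In other words, $P$ is the equilibrium distribution of a charge with pair potential $W$.

If the convolution $W*\mu$ is constant on $[0,\lambda]$, then so is $W*\Delta$. Integrating it against $\Delta$ shows that the last term in Eq.~(\ref{eq:min}) vanishes, and $\mu=P$. It is thus enough to construct one measure on $[0,\lambda]$ with a constant potential.

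\subsection{factorization}

We use one result on complete Bernstein functions (\cite{SSV}, Theorems 6.2, 6.10 and 7.3). For a function $g>0$ on $(0,\infty)$, the following representations are equivalent:
\begin{align*}
\text{(i)}\quad & g(q)=\alpha+\beta q+\int m(ds)\frac{q}{q+s},\\
\text{(ii)}\quad & \frac1{g(q)}=\frac{\alpha'}{q}+\beta'+\int\frac{m'(ds)}{q+s},\\
\text{(iii)}\quad & \ln g(q)=\text{const}+\int_0^\infty ds\,\xi(s)\Big[\frac{s}{1+s^2}-\frac1{q+s}\Big],\qquad 0\leq\xi\leq1.
\end{align*}
The constants and the measures on $(0,\infty)$ in (i) and (ii) are non-negative, and $\pi\xi(s)=\arg g(-s+i0)$ almost everywhere.

As a function of $k^2$, $g=1/\Phi$ satisfies (ii), and it is analytic and positive for $k^2>-r_1^2$. By (iii),
$$
-\ln\Phi(k)=\int_{r_1}^\infty ds\,\frac{2k^2\,\xi(s)}{s(s^2+k^2)},
\qquad \pi\xi(s)=-\arg\Phi(is+0)\in[0,\pi].
$$
We define
\be
h(q)=\exp\left[\int_{r_1}^\infty ds\,\frac{q\,\xi(s)}{s(s+q)}\right]
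=\exp\left[-\frac q\pi\int_0^\infty dk\,\frac{\ln\Phi(k)}{q^2+k^2}\right],
\label{eq:h}
\ee
so that $h(ik)h(-ik)\Phi(k)=1$. The function $h$ is again of the form (iii), and it is analytic outside $(-\infty,-r_1]$. By (i),
\be
h(q)=1+bq+\int\nu(ds)\frac{q}{q+s},
\qquad
z\equiv h'(0)=b+\int\frac{\nu(ds)}{s}<\infty,
\label{eq:nu}
\ee
where the support of the measure $\nu\geq0$ starts at some $s_1\geq r_1$. The constant $z$ is the Milne extrapolation length.

Letting $q=ik\to i\infty$ gives $b^{-2}=\lim k^2\Phi(k)$. Hence $b=\sqrt D$ for RTP. For the diffusive models $\Phi$ decays as $k^{-5/3}$ (Appendix \ref{app:B}), and $b=0$. None of $h$, $b$, $\nu$, $z$ depends on $\lambda$.

By (ii), $1/h$ is the Laplace transform of a probability distribution $N$ on $[0,\infty)$. If $\check N$ denotes its mirror image, the factorization becomes
\be
W=D\,\check N*N.
\label{eq:NN}
\ee

\section{Stationary distribution from $W$}

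We first construct charges that produce no potential to the right of the origin. With $\Theta$ the step function, let
\be
\eta_q(x)=h(q)e^{qx}\Theta(-x)-b\,\delta(x)-\Theta(x)\int\nu(ds)\frac{s\,e^{-sx}}{s+q}.
\label{eq:eta}
\ee
For $q>0$ and imaginary $u$, Eq.~(\ref{eq:nu}) gives
$$
\int dx\,e^{-ux}\eta_q(x)=\frac{h(q)}{q-u}-\frac{h(q)-h(u)}{q-u}=\frac{h(u)}{q-u}.
$$
This means that $N*\eta_q=e^{qx}\Theta(-x)$. Since $\check N$ is also supported on the negative axis, Eq.~(\ref{eq:NN}) implies that $W*\eta_q=0$ for $x\geq0$. By dominated convergence the same is true for $q=0$.

The second wall enters through the finite measure
\be
\omega(dq)=\frac{e^{-q\lambda}}{h(q)}\,\nu(dq).
\label{eq:omega}
\ee
Suppose that $c$ is a bounded positive solution of
\be
c(s)=1+\int\omega(dq)\frac{s}{s+q}\,c(q)\equiv1+(\cK c)(s),
\label{eq:c}
\ee
and write $c_\infty=c(\infty)=1+\int\omega(dq)\,c(q)$. The superposition $\eta=-\eta_0-\int\omega(dq)\,c(q)\eta_q$ converges absolutely, because the total variation of $\eta_q$ is at most $1/q+2z$. By Eqs.~(\ref{eq:eta}) and (\ref{eq:c}) it equals
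$$
\eta(x)=b\,c_\infty\delta(x)+\Theta(x)\int\nu(ds)\,c(s)e^{-sx}
-\Theta(-x)\Big[1+\int\nu(ds)\,c(s)e^{-s(\lambda-x)}\Big].
$$

Now consider $1+\eta(x)+\eta(\lambda-x)$. For $x<0$ the three terms cancel, and by symmetry they cancel for $x>\lambda$. On $[0,\lambda]$ only the first term produces a potential, and that potential is $D$. By the minimum principle this measure is $RP$, where $R$ is its mass, and $F=D/R$.

To find $R$, note that the mass of $\eta_q$ on $[0,\infty)$ is $-[h(q)-1]/q$, and $-z$ for $q=0$. The mass of $\eta$ on $[0,\infty)$ is therefore $z+\int\omega(dq)\,c\,(h-1)/q$. The part lying beyond $\lambda$ is $\int\omega(dq)\,c\,h/q$. The mass on $[0,\lambda]$ is the difference, $z-\int\omega(dq)\,c/q=z-c'(0)$. We arrive at
\begin{align}
P(dx)&=\frac{dx}{R}\Big\{b\,c_\infty\big[\delta(x)+\delta(x-\lambda)\big]+1
+\int\nu(ds)\,c(s)\big[e^{-sx}+e^{-s(\lambda-x)}\big]\Big\},
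\label{eq:P}\\
F&=\frac DR,\qquad R=\lambda+2z-2c'(0).
\label{eq:R}
\end{align}

It remains to solve Eq.~(\ref{eq:c}). From Eq.~(\ref{eq:nu}) we have $1\leq h(s)\leq1+zs$ and $b\leq z$, so that $1+bs\geq(b/z)h(s)$. Therefore
\be
(\cK h)(s)\leq e^{-s_1\lambda}\big[h(s)-1-bs\big]\leq\kappa\,h(s),
\qquad
\kappa=\Big(1-\frac bz\Big)e^{-s_1\lambda}<1.
\label{eq:kappa}
\ee
It follows that $0\leq\cK^n1\leq\kappa^nh$, and $c=\sum_{n\geq0}\cK^n1$ converges for every $\lambda>0$. This solution is bounded, since $\int\omega\,h<\infty$. The same estimate shows that $f=\cK f$ has no bounded solution other than zero. In particular,
\be
c'(0)=\sum_{n=1}^\infty\int\frac{\prod_{i=1}^nq_i\,\omega(dq_i)}{q_1(q_1+q_2)\cdots(q_{n-1}+q_n)\,q_n}.
\label{eq:chain}
\ee
Keeping the first $m$ terms overestimates $R$ by at most $2z\kappa^{m+1}/(1-\kappa)$.

The reflections can be resummed. The kernel of $\cK$ is bounded and $\omega$ is finite, so classical Fredholm theory applies and $\det(1-\cK)\neq0$. Add to $-\cK(q,q')$ the rank-one kernel $s/(s+q')$. This multiplies the determinant by $1+\int\omega(dq')\,c(q')s/(s+q')$, which is $c(s)$. The new kernel factorizes,
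$$
\frac{s}{s+q'}-\frac{q}{q+q'}=(s-q)\,\frac1{q+q'}\,\frac{q'}{s+q'},
$$
and reduces to $-\cK$ at $s=0$. Its minors follow from Cauchy's formula
$$
\det\Big[\frac1{q_i+q_j}\Big]=\prod_i\frac1{2q_i}\prod_{i<j}\Big(\frac{q_i-q_j}{q_i+q_j}\Big)^2.
$$
The Fredholm expansion then gives
\be
c(s)=\frac{T(s)}{T(0)},
\qquad
T(s)=1+\sum_{n=1}^\infty\frac1{2^nn!}\int\prod_{i=1}^n\omega(dq_i)\frac{s-q_i}{s+q_i}\,
\prod_{i<j}\Big(\frac{q_i-q_j}{q_i+q_j}\Big)^2.
\label{eq:T}
\ee
The $n$th term is bounded by $(\frac12\int\omega)^n/n!$, uniformly in $s\geq0$.

Eqs.~(\ref{eq:P}), (\ref{eq:R}) and (\ref{eq:T}) constitute our main result. They hold for all three models, in every dimension, and for every $\lambda>0$. The splitting probability is the integral of $P$,
\be
\pi_*(x)=\frac12+\frac1R\Big\{x-\frac\lambda2-\int\nu(ds)\frac{c(s)}{s}\big[e^{-sx}-e^{-s(\lambda-x)}\big]\Big\},
\ee
and Eqs.~(\ref{eq:jump}) and (\ref{eq:dual}) supply the dependence on velocity. We now list the ingredients for each model.

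\subsection{the case of RTP}

Here $P$ is the marginal distribution, so the fraction of particles adsorbed on one wall is
\be
\frac{f_A}{2}=\frac1{\sqrt d}\,\frac{T(\infty)}{(\lambda+2z)\,T(0)-2T'(0)}.
\label{eq:fA}
\ee
For $d=1$ we have $h=1+q$, $\nu=0$ and $T=1$, which recovers $f_A=2/(2+\lambda)$. For $d=2,3$ the function $h(-s+i0)=1/[h(s)\Phi(is+0)]$ is continuous, and its imaginary part is $\pi s\,d\nu/ds$.

For $d=2$, $1/\Phi=\frac12\sqrt{1+k^2}\,\big(1+\sqrt{1+k^2}\big)$, and for $s>1$
\be
\xi=1-\frac1\pi\arcsin\frac1s,\qquad
\frac{d\nu}{ds}=\frac{\sqrt{s^2-1}}{2\pi s\,h(s)},\qquad
z=\frac12+\frac1\pi.
\ee
For $d=3$, $\Phi=3(k-\arctan k)/k^3$, and for $s>1$
\be
\frac{d\nu}{ds}=\frac1{6h(s)}\left[\Big(1-\frac1{2s}\ln\frac{s+1}{s-1}\Big)^2+\frac{\pi^2}{4s^2}\right]^{-1},
\qquad z=0.7104\dots
\ee
Both values of $z$ are known \cite{Flatland,Chandra}. They give $\kappa<0.136\,e^{-\lambda}$ and $\kappa<0.188\,e^{-\lambda}$, so Eq.~(\ref{eq:chain}) converges quickly even for the narrowest slit.

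\subsection{the case of ABP and AOUP}

The function $\psi_q(v)=\E\,e^{-qJ_v}=\sum_j\gamma_j\chi_j(v)\,r_j/(r_j+q)$ is meromorphic in $q$. On $v>0$ it solves $\cL\psi_q=qv\psi_q$ with $\psi_q(0)=1$. Integrating this equation against $p_v$ and comparing with Eq.~(\ref{eq:Phi}) gives
\be
\Lambda(q)\equiv-\sigma_0p_0\psi_q'(0)=q\sum_j\frac{\gamma_j^2r_j}{r_j+q},
\qquad
Dk^2\Phi(k)=\Lambda(ik)+\Lambda(-ik).
\label{eq:Lambda}
\ee
Between consecutive poles $r_n$ and $r_{n+1}$, $\Phi(is)$ increases from $-\infty$ to $\infty$ and has one zero $s_n$. Thus $\xi=1$ on the intervals $(r_n,s_n)$ and vanishes elsewhere, and
\be
h(q)=\prod_n\frac{1+q/r_n}{1+q/s_n},\qquad
\nu=\sum_n\nu_n\delta_{s_n},\qquad
\frac1{\nu_n}=s_nh(s_n)\,\frac{d\Phi(is)}{ds}\Big|_{s_n}.
\label{eq:nun}
\ee
All integrals in Eq.~(\ref{eq:T}) become sums.

Let $\phi_n(v)=\psi_{-s_n}(v)$ for $v>0$ and $\phi_n(v)=\psi_{s_n}(-v)$ for $v<0$. By Eq.~(\ref{eq:Lambda}) the two pieces join smoothly, so $\phi_n$ is the separable mode $\cL\phi_n=-s_nv\phi_n$ with $\phi_n(0)=1$. In Appendix \ref{app:A} we show that the joint density of free particles is
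\be
\rho(x,v)=\frac{p_v(v)}{R}\Big\{1+\sum_n\nu_n\frac{T(s_n)}{T(0)}
\big[e^{-s_nx}\phi_n(v)+e^{-s_n(\lambda-x)}\phi_n(-v)\big]\Big\}.
\label{eq:modes}
\ee
This gives in closed form the coefficients that were obtained iteratively in \cite{Wagner}. By Eqs.~(\ref{eq:dual}) and (\ref{eq:SL}), the particles adsorbed on either wall have the distribution $p_v\sum_j\gamma_j\chi_j(|v|)\int P(dy)e^{-r_jy}$, whose integral over $|v|$ is $f_A/2$.

For ABP in $d=2$, put $v=\cos\theta$ and let $C_q(\theta)$ solve the Mathieu equation $C''=q\cos\theta\,C$ with $C(0)=1$, $C'(0)=0$. Then $\psi_q=C_q(\theta)/C_q(\pi/2)$, and
\be
\Phi(k)=\frac4{\pi k^2}\,\text{Re}\,\frac{C_{ik}'(\pi/2)}{C_{ik}(\pi/2)},\qquad
C_{-r_n}(\pi/2)=0,\qquad C_{-s_n}'(\pi)=0.
\ee

For AOUP, $\psi_q=e^{v^2/4}\cD_{q^2}(v+2q)/\cD_{q^2}(2q)$, where $\cD$ is the parabolic cylinder function. The Wronskian of $\cD_\alpha(y)$ and $\cD_\alpha(-y)$ is $\sqrt{2\pi}/\Gamma(-\alpha)$, so Eq.~(\ref{eq:Lambda}) gives
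\be
\Phi(is)=\frac1{\Gamma(1-s^2)\,\cD_{s^2}(2s)\,\cD_{s^2}(-2s)}.
\ee
The $r_n$ are the positive roots of $\cD_{r^2}(-2r)$. All zeros of the Hermite polynomial $\text{He}_n$ lie below $2\sqrt n$, and therefore
\be
s_n=\sqrt n,\qquad
\nu_n=\frac{e^{-2n}\,\text{He}_n^2(2\sqrt n)}{2\,n!\,h(\sqrt n)},\qquad
\phi_n=e^{\sqrt n\,v}\,\frac{\text{He}_n(2\sqrt n-v)}{\text{He}_n(2\sqrt n)}.
\ee
The extrapolation length has the known value $z=-\zeta(1/2)=1.460\dots$ \cite{Marshall,HDL}.

\section{Force, wall singularities, heat}

\subsection{dependence on the separation}

We write Eq.~(\ref{eq:R}) as
\be
F=\frac D{\lambda+\ell(\lambda)},\qquad \ell=2z-2c'(0).
\label{eq:F}
\ee
In Eq.~(\ref{eq:chain}) the separation appears only through $e^{-\lambda(q_1+\dots+q_n)}$, and all weights are positive. Hence $c'(0)$ is the Laplace transform in $\lambda$ of a positive measure, that is, it is completely monotone. It follows that $R>0$ has a completely monotone derivative. The reciprocal of such a function is completely monotone (\cite{SSV}, Chapter 3), so that
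\be
(-1)^n\frac{d^nF}{d\lambda^n}>0\qquad\text{for all } n\geq0 \text{ and } \lambda>0.
\label{eq:CM}
\ee

In particular, $\ell$ is increasing and concave, strictly so unless $\nu=0$, and it tends to $2z$. At the other end, Eq.~(\ref{eq:W}) gives $W(\lambda)\leq F\leq W(0)=\langle|v|\rangle/2$, so that $\ell(0^+)=2D/\langle|v|\rangle$. We obtain bounds in which neither constant can be improved,
\be
\frac D{\lambda+2z}\leq F\leq\frac D{\lambda+2D/\langle|v|\rangle}.
\label{eq:bounds}
\ee
For AOUP, for example, $\ell$ runs from $\sqrt{2\pi}\approx2.51$ to $-2\zeta(1/2)\approx2.92$.

For the diffusive models the two limits are approached as
\begin{align}
2z-\ell&\sim\frac{2\nu_1}{s_1h(s_1)}\,e^{-s_1\lambda}, && \lambda\to\infty,\\
\frac{\langle|v|\rangle}2-F&\sim\frac{3^{4/3}\pi}{\Gamma(1/6)^2}\,p_0\,(\sigma_0\lambda)^{2/3}, && \lambda\to0.
\label{eq:narrow}
\end{align}
The first line is the leading term of Eq.~(\ref{eq:chain}). The second is derived in Appendix \ref{app:B}.

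\subsection{the derivative of the force}

Differentiating Eq.~(\ref{eq:chain}) with respect to $\lambda$ marks one variable $q_i=q$ with a factor $-q$. The parts of the chain on its left and on its right each sum to $c(q)/q$. Therefore $\partial_\lambda c'(0)=-\int\omega\,c^2$.

Next we multiply Eq.~(\ref{eq:c}) by $\omega(ds)c(s)$ and integrate. In the double integral, symmetrization replaces $s/(s+q)$ by $1/2$, which gives $\int\omega\,c^2=(c_\infty-1)+\frac12(c_\infty-1)^2$. Combining the two results,
\be
\frac{dR}{d\lambda}=c_\infty^2=\Big[\frac{T(\infty)}{T(0)}\Big]^2,
\qquad
-\frac{dF}{d\lambda}=\frac{D\,c_\infty^2}{R^2}.
\label{eq:dR}
\ee

The same ratio $c_\infty/R$ controls $P$ at the walls. For RTP, Eq.~(\ref{eq:P}) gives $f_A/2=\sqrt D\,c_\infty/R$, so in every dimension
\be
-\frac{dF}{d\lambda}=\Big(\frac{f_A}2\Big)^2.
\label{eq:contact-RTP}
\ee
For $d=3$ this is the counterpart of a relation that follows from the invariance principles of radiative transfer \cite{Chandra}.

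For the diffusive models the delta functions in $P$ are replaced by a power law. In Appendix \ref{app:B} we show that, as $x\to0$,
\be
\frac{\rho(x,0)}{p_0}=\frac{dP}{dx}\sim A\,x^{-5/6},
\qquad
A=\frac1{\Gamma(1/6)}\Big(\frac D{\sqrt3\,a}\Big)^{1/2}\frac{c_\infty}R,
\qquad
a=\frac{3^{1/3}\Gamma(2/3)}{\Gamma(1/3)}\,p_0\sigma_0^{2/3}.
\label{eq:A}
\ee
On the line $v=0$ this establishes the exponent of \cite{Tzella} without assuming self-similarity. It also fixes the one free constant of their similarity solution. Together with Eq.~(\ref{eq:dR}) it gives
\be
-\frac{dF}{d\lambda}=\sqrt3\,a\,\Gamma(1/6)^2A^2.
\label{eq:contact-ABP}
\ee
The strength of a local singularity thus measures the stiffness of the whole slit, much as the stress intensity at the tip of a crack measures the energy released when the crack grows.

By the argument used for $c'(0)$, $c_\infty$ is completely monotone in $\lambda$. Products of such functions are completely monotone, so the property extends to $f_A$ for RTP and to $A$ for the diffusive models.

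\subsection{dissipation of heat}

For RTP and ABP, motion parallel to the walls dissipates heat at the mean rate $1-D$. Normal motion contributes $\E[v^2;0<X<\lambda]$. Stationarity of $\E[Xv]$, together with $\cL v=-v$, gives the virial relation $\E[v^2;0<X<\lambda]=\E[Xv]$. Since free particles carry no current, $\E[Xv]=\lambda F$. The total rate is
\be
\dot Q=\frac{d-1}d+\frac1d\,\frac\lambda{\lambda+\ell(\lambda)}.
\ee
In \cite{Frydel24} this form was proposed for RTP as a fit, with a constant in place of $\ell$, equal to $1.63$ for $d=2$ and $1.4106$ for $d=3$. The exact $\ell$ is not constant. It increases strictly from $\pi/2$ to $1+2/\pi\approx1.637$ for $d=2$, and from $4/3$ to $2z\approx1.421$ for $d=3$. These narrow ranges contain the fitted values and explain the accuracy of the fit.

\section{Conclusion}

Observing an active particle at its renewal events turns the slit problem for RTP, ABP and AOUP into the single equation (\ref{eq:W}). Its solution is given by Eqs.~(\ref{eq:P}), (\ref{eq:R}) and (\ref{eq:T}). The model enters only through the one-wall function $h$, and the separation only through exponential weights. Except for RTP in $d=1$, the result is a series rather than an elementary function, but its terms are explicit and it converges at every separation with a known error bound.

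The positivity of the reflections makes the force completely monotone. Its derivative determines the singular part of the distribution at the walls, through Eqs.~(\ref{eq:contact-RTP}) and (\ref{eq:contact-ABP}).

The derivation requires that the velocity cannot change sign without a renewal, and that the motion between renewals is monotonic. It does not cover thermal noise, or particles that both tumble and rotate diffusively.

\appendix

\section{Expansion in modes}
\label{app:A}

By symmetry it suffices to prove Eq.~(\ref{eq:modes}) for $v>0$. We work in $L^2(vp_v\,dv)$. By Eqs.~(\ref{eq:dual}) and (\ref{eq:SL}), the component of $\rho/p_v$ along $\chi_j$ is $\gamma_jr_jI_j(x)$, where $I_j=\int_0^xP(dy)\,e^{-r_j(x-y)}$. Inserting Eq.~(\ref{eq:P}) with $b=0$, and writing $w_n=\nu_nc(s_n)$,
$$
RI_j=\frac1{r_j}+\sum_nw_n\Big[\frac{e^{-s_nx}}{r_j-s_n}+\frac{e^{-s_n(\lambda-x)}}{r_j+s_n}\Big]
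+e^{-r_jx}\Big[\sum_n\frac{w_n}{s_n-r_j}-\frac1{r_j}-\sum_n\frac{w_ne^{-s_n\lambda}}{s_n+r_j}\Big].
$$
On the other hand, Eqs.~(\ref{eq:c}) and (\ref{eq:nu}) give
$$
\sum_n\frac{w_n}{s_n+u}=\frac{h(u)-1}u+\int\omega(dq)\,c(q)\frac{h(q)-h(u)}{q-u}.
$$
At $u=-r_j$, where $h(u)=0$, this identity says that the coefficient of $e^{-r_jx}$ vanishes. The component of $\psi_q$ along $\chi_j$ is $\gamma_jr_j/(r_j+q)$, so the remaining terms are the components of Eq.~(\ref{eq:modes}).

We still need convergence in norm. From Eqs.~(\ref{eq:Phi}) and (\ref{eq:nun}),
$$
\|\psi_{-s_n}-1\|^2=\sum_j\frac{s_n^2\gamma_j^2}{(r_j-s_n)^2}
=\frac{Ds_n}{\nu_nh(s_n)}+\sum_j\frac{s_n^2\gamma_j^2}{(r_j+s_n)^2}
\leq\frac{Ds_n}{\nu_n}+W(0).
$$
Since $\nu_n\leq zs_n$, $0\leq\psi_{s_n}\leq1$ and $c\leq c_\infty$, we get $w_n\|\psi_{\pm s_n}\|=O(s_n)$. For AOUP, $s_n=\sqrt n$. For ABP, $v\leq1$ and the min-max principle bound $s_n>r_n$ from below by the Dirichlet eigenvalues of $-\cL$ on $v>0$, which grow as $n^2$. In both cases the series converges absolutely in norm, uniformly on compact subsets of $0<x<\lambda$.

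\section{Short distances in the diffusive models}
\label{app:B}

For $q>0$, $\psi_q$ solves the variational problem
$$
\Lambda(q)=\min_{f(0)=1}\int_{v>0}dv\,p_v\big(\sigma f'^2+qvf^2\big).
$$
Put $v=(\sigma_0/q)^{1/3}u$ and let $q\to\infty$. On any fixed range $0<u<U$ the coefficients $p_v$ and $\sigma$ tend uniformly to $p_0$ and $\sigma_0$. Trial functions that vanish for $u\geq U$ give an upper bound, and discarding the range $u>U$ gives a lower bound. After division by $p_0\sigma_0^{2/3}q^{1/3}$, both bounds converge as $U\to\infty$ to
$$
\min_{f(0)=1}\int_0^\infty du\,(f'^2+uf^2)=-\frac{\text{Ai}'(0)}{\text{Ai}(0)}=\frac{3^{1/3}\Gamma(2/3)}{\Gamma(1/3)}.
$$
Hence $\Lambda(q)\sim aq^{1/3}$, with $a$ as in Eq.~(\ref{eq:A}).

By the sum in Eq.~(\ref{eq:Lambda}), the functions $t^{-1/3}\Lambda(tq)$ with $t\geq1$ are analytic and locally uniformly bounded off the negative axis. Vitali's theorem extends the asymptotics to imaginary $q$, so that $D\Phi(k)\sim\sqrt3\,a\,k^{-5/3}$. We insert this in Eq.~(\ref{eq:h}), substitute $k=qt$, and use dominated convergence with $\int_0^\infty dt\,\ln t/(1+t^2)=0$. The result is
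$$
h(q)\sim\Big(\frac D{\sqrt3\,a}\Big)^{1/2}q^{5/6}.
$$

We now use Karamata's theorem in the following form \cite{BGT}. If a non-negative monotone function has a Laplace transform $\sim Kq^{-\alpha}$ as $q\to\infty$, with $\alpha>0$, then the function is $\sim Kx^{\alpha-1}/\Gamma(\alpha)$ as $x\to0$.

The function $1+\int\nu(ds)e^{-sx}$ has the transform $h(q)/q$, so it behaves as $(D/\sqrt3a)^{1/2}x^{-5/6}/\Gamma(1/6)$. Any bounded range of $s$ contributes only a bounded amount to it. In the leading term of Eq.~(\ref{eq:P}) we may therefore replace $c(s)$ by its limit $c_\infty$, which proves Eq.~(\ref{eq:A}).

The function $W(0)-W(y)$ has the transform $\Lambda(q)/q^2$, so it behaves as $a\,y^{2/3}/\Gamma(5/3)$. Restricting Eq.~(\ref{eq:min}) to probability distributions and rescaling to $[0,1]$ gives, as $\lambda\to0$,
$$
W(0)-F\sim\frac{a\,\lambda^{2/3}}{\Gamma(5/3)}\,\max_\mu\iint\mu(dx)\mu(dy)\,|x-y|^{2/3}.
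$$
The maximizer has a density proportional to $[x(1-x)]^{-5/6}$ and a constant potential on $[0,1]$ \cite{PS}. The same density governs the exit of a randomly accelerated particle \cite{BB}. Evaluating the potential at $x=0$ gives the maximum $B(\frac56,\frac16)/B(\frac16,\frac16)=2\pi\,\Gamma(1/3)/\Gamma(1/6)^2$, and Eq.~(\ref{eq:narrow}) follows.

As a consistency check, this limiting density has the amplitude $A=\lambda^{-1/6}\Gamma(1/3)/\Gamma(1/6)^2$. Inserted in Eq.~(\ref{eq:contact-ABP}), it reproduces the derivative of Eq.~(\ref{eq:narrow}).

\end{document}
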